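# A short, distribution-free proof of the Iyer–Thacker strong law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Thacker studied the random digraph in which each point of a Poisson process of intensity $nf$ is joined to the other points in the ball of probability $c\log n/n$ around it. For continuous $f$, they proved that the critical $c$ at which vertices of out-degree zero disappear tends to $1$ almost surely. We give a one-page proof that never uses the density. It applies to every distribution that gives spheres measure zero. A separate short argument proves their Poisson limit theorem for every density, answering a question of Györfi, Henze and Walk.

## 1. Introduction

Fix any norm on $\mathbb R^d$, and let $B(x,r)$ denote the closed ball. Let $X_1,X_2,\dots$ be independent with common law $\mu$. Let $N_n$ be Poisson with mean $n$ and independent of these points, and put $\mathcal P_n=\{X_1,\dots,X_{N_n}\}$.

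Give each $x\in\mathcal P_n$ a ball centred at $x$ with $\mu$-mass $c\log n/n$, and draw an edge from $x$ to every other vertex in that ball. Let $d_n$ be the infimum of those $c$ for which no vertex has out-degree zero. The main theorem of Iyer and Thacker [7, Theorem 1.1] states that $d_n\to1$ almost surely. It assumes that $\mu$ has a continuous density, that the norm is an $\ell_p$ norm, and that $N_n$ is nondecreasing.

For $n\ge2$, let
$$
M_n=\max_{i\le n}\ \mu\Big(B\big(X_i,\ \min_{j\le n,\ j\ne i}\|X_i-X_j\|\big)\Big)
$$
be the largest mass of a nearest-neighbour ball. We prove the following stronger statement.

**Theorem 1.** *Suppose that $\mu\{y:\|y-x\|=r\}=0$ for all $x\in\mathbb R^d$ and $r\ge0$. Then, almost surely,*
$$
\frac{nM_n}{\log n}\to1\qquad\text{and}\qquad d_n\to1 .
$$
*No assumption is needed on the joint law of the variables $N_n$.*

The hypothesis holds for every density. It also holds for many singular laws, including every atomless law on the line.

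### Previous work

The proof in [7] consists of two separate arguments. The upper bound uses Palm calculus and interpolation along a tuned subsequence $k^b$. The lower bound finds a region where the density is nearly constant and packs it with order $n/\log n$ disjoint balls. It looks in each ball for a point surrounded by an empty annulus, and then compares three auxiliary radii with the true cut-off radius.

This is the packing method used for the largest nearest-neighbour link by Penrose [10], and more recently in general metric spaces by Penrose and Yang [11, Proposition 3.2]. Györfi, Henze and Walk [6, Theorem 1] bounded the upper tail of $M_n$ for every density by a first-moment argument. I know of no other proof of the strong law of [7], and of none that dispenses with continuity.

### What is new

Call a vertex of out-degree zero a *sink*. Our proof adds the points one at a time and rests on one observation:

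> For the last sinks to disappear, there must be fewer than $3^d$ of them, and the next point must land in a prescribed ball of mass $c\log n/n$.

This gains a factor of order $\log n/n$, which makes the Markov and Chebyshev bounds summable over all $n$. One application of the Borel–Cantelli lemma then gives both halves of the theorem. The proof needs no subsequence, Palm calculus, spatial independence or local analysis of a density, and it has no parameter to tune. Section 2 contains the whole proof and quotes no result beyond those just named.

The individual devices are classical. Lemma 1 is the bounded in-degree property of nearest-neighbour graphs, which goes back to Stone [12]. Lemma 2 uses a size-bias coupling of the kind standard in occupancy problems [1]; Goldstein and Penrose [5] use a related coupling for isolated points. Applying Borel–Cantelli to transitions between events is an idea of Barndorff-Nielsen [2].

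We also simplify and strengthen the distributional result of [7].

**Theorem 2.** *Let $\mu$ have any density, and fix $\beta\in\mathbb R$. Use balls of mass $(\log n+\beta)/n$. Then the number of sinks converges in distribution to $\mathrm{Po}(e^{-\beta})$, both for $\mathcal P_n$ and for $\{X_1,\dots,X_n\}$. In particular,*
$$
\mathbb P(nM_n-\log n\le\beta)\to\exp(-e^{-\beta}).
$$

This limit was proved under uniform conditions on the overlap and growth of balls in [7, Theorems 1.5 and 1.6], by the Chen–Stein method, and in [6, Theorem 2], by the method of moments. Quantitative versions and extensions to $k$th neighbours appear in [3, 4, 9], also under conditions on the density. Removing all such conditions is posed as a problem in [6, Remark 1]. We do so in Section 4, without a rate of convergence.

## 2. Proof of Theorem 1

Since spheres are null, $\mu(B(x,r))$ is continuous in $(x,r)$, and the $X_i$ are almost surely distinct. For $0<p<1$, put
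$$
B_p(x)=\{y:\ \mu(B(x,\|y-x\|))\le p\}.
$$
This is a closed ball centred at $x$. It has mass exactly $p$ and increases with $p$.

A point $x$ of a finite set is a *$p$-sink* if $B_p(x)$ contains no other point of the set. Let $W_n(p)$ be the number of $p$-sinks of $\{X_1,\dots,X_n\}$. Then
$$
M_n>p\iff W_n(p)>0. \tag{1}
$$
Write $K=3^d$.

**Lemma 1.** *For any finite set, each $z\in\mathbb R^d$ lies in $B_p(x)$ for fewer than $K$ of its $p$-sinks $x$.*

*Proof.* If $z$ belongs to the set, only $x=z$ is possible. Otherwise take $z$ as the origin. Let $x\ne y$ be two such sinks, with $\|x\|\le\|y\|$. The ball $B_p(y)$ contains $0$ but not $x$, so $\|x-y\|>\|y\|$. Hence
$$
\Big\|x-\frac{\|x\|}{\|y\|}\,y\Big\|\ \ge\ \|x-y\|-\big(\|y\|-\|x\|\big)\ >\ \|x\|.
$$
Thus the unit vectors $x/\|x\|$ are more than $1$ apart. The open balls of radius $1/2$ about these vectors and about $0$ are disjoint and lie in $B(0,3/2)$. Comparing volumes shows that there are at most $3^d-1$ such vectors. ∎

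**Lemma 2.** *The variable $W=W_n(p)$ has mean $\lambda=n(1-p)^{n-1}$ and variance at most $Knp\lambda$.*

*Proof.* Let $S$ be the event that $X_1$ is a sink. Then $\mathbb P(S\mid X_1)=(1-p)^{n-1}$. By symmetry,
$$
\mathbb EW=\lambda,\qquad \mathbb EW^2=\lambda\,\mathbb E[W\mid S].
$$

Move each of $X_2,\dots,X_n$ that lies in $B_p(X_1)$ to a fresh location, drawn independently from $\mu$ conditioned to avoid that ball. Since $\mathbb P(S\mid X_1)$ is constant, the result has the law of the sample conditioned on $S$. The expected number of moves is $(n-1)p$.

Make the moves one at a time. Deleting a point $z$ creates fewer than $K$ sinks, by Lemma 1, because the ball of every new sink contains $z$. Inserting a point creates at most one sink. So each move raises the count by at most $K$, and $\mathbb E[W\mid S]\le\lambda+Knp$. ∎

**Proof of Theorem 1.** Fix $c>0$ with $c\ne1$. We consider only $n$ large enough that $p_n=c\log n/n$ is decreasing and less than $1$. Write $W_n=W_n(p_n)$. By Lemma 2,
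$$
\mathbb EW_n\sim n^{1-c},\qquad \operatorname{Var}W_n=O(n^{1-c}\log n).
$$
The inequalities of Markov and Chebyshev give
$$
\begin{aligned}
\mathbb P(W_n>0)&=O(n^{1-c})&&\text{if }c>1,\\
\mathbb P(W_n<K)&=O(n^{c-1}\log n)&&\text{if }c<1.
\end{aligned}\tag{2}
$$

The balls shrink as $n$ grows, so a sink at time $n$ remains a sink at time $n+1$ unless $X_{n+1}$ lands in its ball. Therefore, if $W_n>0$ and $W_{n+1}=0$, the point $X_{n+1}$ lies in the balls of all $W_n$ sinks. By Lemma 1 this is impossible when $W_n\ge K$. When $0<W_n<K$, its probability given $X_1,\dots,X_n$ is at most $p_n$. Hence
$$
\mathbb P(W_n>0,\ W_{n+1}=0)\ \le\ p_n\,\mathbb P(0<W_n<K). \tag{3}
$$

In both cases of (2), the right side is $O(n^{-1-|c-1|}\log^2n)$, which is summable. By Borel–Cantelli, the indicator $\mathbf 1\{W_n>0\}$ almost surely drops from $1$ to $0$ only finitely often, so it is eventually constant. By (2), it tends in probability to $0$ if $c>1$ and to $1$ if $c<1$. This identifies the constant. Using (1) for all positive rational $c\neq1$, we obtain $nM_n/\log n\to1$ almost surely.

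It remains to pass to $\mathcal P_n$. Since $\mathbb E(N_n-n)^4=3n^2+n$,
$$
\mathbb P\big(|N_n-n|>n^{4/5}\big)\le4n^{-6/5}, \tag{4}
$$
so $N_n/n\to1$ almost surely. However the balls of mass $c\log n/n$ are chosen, the graph has a sink when this mass is less than $M_{N_n}$, and has none when it is greater. Thus, almost surely, for large $n$,
$$
d_n=\frac{nM_{N_n}}{\log n}
=\frac{N_nM_{N_n}}{\log N_n}\cdot\frac{n\log N_n}{N_n\log n}\ \longrightarrow\ 1. \qquad ∎
$$

## 3. Two by-products

**A rate.** Run the same proof with $p_n=(\log n+a\log\log n)/n$, so that $\mathbb EW_n\sim(\log n)^{-a}$.

- If $a>2$, Markov's inequality bounds (3) by $O(n^{-1}(\log n)^{1-a})$.
- If $a<-3$, Chebyshev's inequality bounds (3) by $O(n^{-1}(\log n)^{2+a})$.

Both bounds are summable. The indicator $\mathbf 1\{W_n>0\}$ tends in probability to $0$ in the first case and to $1$ in the second. Hence $nM_n=\log n+O(\log\log n)$ almost surely. By (4),
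$$
d_n=1+O\Big(\frac{\log\log n}{\log n}\Big)\quad\text{almost surely.}
$$

**The undirected graph.** Let $\tilde d_n$ be the threshold for having no isolated vertex when edge directions are ignored. Theorem 1.2 of [7] states that $\tilde d_n\to1$ almost surely if $\mu$ has a continuous density $f$. Its proof reuses the packing construction, but it too follows from Section 2.

Clearly $\tilde d_n\le d_n$. For the lower bound, fix $0<c<u<1$ and a closed ball $A$ on which $f>0$, and count only the sinks lying in $A$. In Lemma 2 the mean is multiplied by $\mu(A)$. The coupling needs one extra initial move, which resamples $X_1$ from $\mu(\cdot\mid A)$, so $np$ becomes $np+1$. The rest of the proof is unchanged. Thus, almost surely for large $n$, the set $\mathcal P_n$ has a $q$-sink $x\in A$, where $q=u\log N_n/N_n$.

Let $r$ be the radius of $B_q(x)$. Near $A$ the density is bounded below and uniformly continuous. So $r\to0$, and every ball of radius $r$ containing $x$ has mass $(1+o(1))q>c\log n/n$. For any other vertex $y$ we have $\|x-y\|>r$, so each of $B(x,\|x-y\|)$ and $B(y,\|x-y\|)$ contains such a ball. Hence $x$ has no edge in either direction at parameters up to $c$, and $\tilde d_n\ge c$ eventually.

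## 4. Proof of Theorem 2

The sinks of $\mathcal P_n$ have intensity exactly $e^{-\beta}\mu$, so any region of small mass can be ignored. Outside such a region, Lebesgue's differentiation theorem supplies the regularity that earlier proofs assumed. A partition into cubes is also used in [4], and the half-radius ball below appears in the proof of [7, Corollary 1.7].

We use two textbook facts. Write $f$ for the density and $|\cdot|$ for volume.

- **Mecke's formula** [8, Chapter 4]. For measurable $g\ge0$, summing over ordered tuples of distinct points of $\mathcal P_n$,
$$
\mathbb E\sum g(x_1,\dots,x_k,\mathcal P_n)=n^k\int\mathbb E\,g\big(x_1,\dots,x_k,\mathcal P_n\cup\{x_1,\dots,x_k\}\big)\,d\mu^k .
$$
- **Lebesgue's differentiation theorem.** For almost every $x$,
$$
\int_{B(x,r)}|f(y)-f(x)|\,dy=o(r^d)\qquad(r\to0). \tag{5}
$$

Put $p=(\log n+\beta)/n$ and $\alpha=3^{-d}$, and let $r(x)$ be the radius of $B_p(x)$. Let $V$ be the number of $p$-sinks of $\mathcal P_n$. Concentric balls of equal mass differ by a null set, so any other choice of balls of mass $p$ almost surely gives the same count. By Mecke's formula, the expected number of sinks in a Borel set $A$ is
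$$
n\mu(A)e^{-np}=e^{-\beta}\mu(A). \tag{6}
$$

**Step 1: most points are good.** Tile $\mathbb R^d$ by a grid of half-open cubes of volume $(\log n)^2/n$. Let $Q(x)$ be the cube containing $x$. Call $x$ *good* if:

- (a) $B_p(x)\subset Q(x)$;
- (b) $\mu(Q(x))\le(\log n)^3/n$;
- (c) every ball of radius $r(x)/2$ inside $B_p(x)$ has mass at least $\alpha p$.

The set $G_n$ of good points is Borel, by the continuity of $\mu(B(x,r))$. We claim that $\mu(G_n)\to1$.

For $\mu$-almost every $x$, we have $f(x)>0$ and (5). Fix such an $x$. Every ball about $x$ has positive mass, so $r(x)\to0$. By (5),
$$
f(x)\,|B_p(x)|\sim p,\qquad \mu(Q(x))\sim f(x)\frac{(\log n)^2}{n},
$$
and the balls in (c) have mass $(2^{-d}+o(1))p$, uniformly. So for large $n$ the point $x$ satisfies (b), (c) and
$$
r(x)<h_n:=\big((\log n)^{3/2}/n\big)^{1/d}.
$$
By dominated convergence, these three conditions hold on a set of mass tending to $1$.

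The last condition implies (a) unless $x$ lies in the set $D_n$ of points within distance $h_n$ of the boundary of a cube. Since $h_n$ is of smaller order than the side of the cubes, $|D_n\cap L|\to0$ for every bounded Borel set $L$. As $f$ is integrable, $\mu(D_n)\to0$. This proves the claim.

**Step 2: two good sinks rarely share a cube.** Let $Z_Q$ be the number of good sinks in the cube $Q$. By (a), it depends only on $\mathcal P_n\cap Q$, so the $Z_Q$ are independent.

If $x\ne y$ are both good sinks, then $\|y-x\|>r(x)$. Consider the ball of radius $r(y)/2$ centred at
$$
y+\frac{r(y)}2\cdot\frac{y-x}{\|y-x\|}.
$$
It lies in $B_p(y)$. Its points are at distance at least $\|y-x\|$ from $x$, so it misses $B_p(x)$. By (c),
$$
\mu\big(B_p(x)\cup B_p(y)\big)\ge(1+\alpha)p.
$$
By (b), $\mu(Q\cap G_n)\le(\log n)^3/n$ for every $Q$. Mecke's formula now gives
$$
\sum_Q\mathbb E\,Z_Q(Z_Q-1)\le n^2e^{-(1+\alpha)np}\sum_Q\mu(Q\cap G_n)^2=O\big(n^{-\alpha}\log^3n\big). \tag{7}
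$$

**Step 3: the Poisson limit.** Put $T=\sum_Q\mathbf 1\{Z_Q>0\}$ and $q_Q=\mathbb P(Z_Q>0)$. For every integer $z\geq0$ we have $0\le z-\mathbf 1\{z>0\}\le z(z-1)$. So (6), (7) and Step 1 give
$$
\mathbb E|V-T|\le e^{-\beta}\mu(G_n^c)+\sum_Q\mathbb E\,Z_Q(Z_Q-1)\to0.
$$
Since $\mathbb EV=e^{-\beta}$, it follows that $\sum_Qq_Q\to e^{-\beta}$. Also $\sup_Qq_Q\le e^{-\beta}(\log n)^3/n\to0$ by (6). By independence, for $0\le s\le1$,
$$
\mathbb Es^T=\prod_Q\big(1-(1-s)q_Q\big)\to\exp\big(-(1-s)e^{-\beta}\big).
$$
Thus $T$, and hence $V$, converges in distribution to $\mathrm{Po}(e^{-\beta})$.

**Step 4: fixed sample size.** Keep the same $p$. Adding $X_{m+1}$ changes the number of sinks only if it is itself a sink or lands in the ball of a sink. Hence, uniformly for $|m-n|\le n^{4/5}$,
$$
\mathbb P\big(W_{m+1}(p)\ne W_m(p)\big)\le(1-p)^m+mp(1-p)^{m-1}=O\Big(\frac{\log n}{n}\Big).
$$
Sum over these $m$ and use (4). Since $V=W_{N_n}(p)$, we get $\mathbb P(W_n(p)\ne V)\to0$. So $W_n(p)$ has the same Poisson limit, and the limit law for $M_n$ follows from (1). ∎
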